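\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Differentiability of quasiconvex functions]{An elementary proof of the differentiability of quasiconvex functions on separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rabier's differentiability theorem for a real-valued quasiconvex function $f$ on a separable Banach space $X$, continuous at the points of a dense subset. The only differentiation theorem used is Lebesgue's, for monotone functions of one variable.

The argument also makes the additional hypotheses of the original results on dense differentiability unnecessary: (i) $f$ is always Hadamard differentiable on a dense subset of $X$. (ii) If $X$ is reflexive, this subset contains the complement of a Haar null set.
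\end{abstract}

\maketitle

\section{Introduction}

A continuous convex function on a separable Banach space has many points of G\^ateaux differentiability. Mazur \cite{Ma33} established this in the sense of category in 1933, and Aronszajn \cite{Ar76} in the sense of measure in 1976. For quasiconvex functions, those with $f(\lambda x+(1-\lambda)y)\le\max\{f(x),f(y)\}$ for $\lambda\in[0,1]$, the basic result is Crouzeix's theorem \cite{Cr81} of 1981: on $\R^N$ they are differentiable almost everywhere. Its extension to infinite dimension is due to Rabier \cite{Ra13}, and the aim of this paper is to give a simpler proof of that extension.

Throughout, $X\ne\{0\}$ is a real separable Banach space and $f:X\to\R$ is quasiconvex and \emph{densely continuous}, that is, continuous at the points of a dense subset. Following \cite{Ra13}, we consider the convex sets
\begin{equation}
F_\alpha:=\{x\in X:f(x)<\alpha\},\qquad F'_\alpha:=\{x\in X:f(x)\le\alpha\}
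\end{equation}
and the topological essential infimum
\begin{equation}
m:=\sup\{\alpha\in\R:F_\alpha\text{ is of first category}\}\in[-\infty,\infty).
\end{equation}
Rabier's main theorem comes in three parts (section numbers refer to the arXiv version of \cite{Ra13}).

\begin{itemize}
\item[(A)] On $X\setminus F'_m$, the function $f$ is Hadamard differentiable outside an Aronszajn null set (Section 4).
\item[(B)] If $F_m$ is nowhere dense, the same holds on a dense open subset of $X$. If also $X$ is reflexive, $f$ is Hadamard differentiable on $X$ outside a Haar null set (Section 5).
\item[(C)] For general $F_m$, the function $f$ is continuous and G\^ateaux differentiable on a dense set under various further hypotheses, such as evenness (Section 6). Without them, this holds for a weaker, ``essential'' notion of derivative (Section 9). These statements have Haar null versions in reflexive spaces.
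\end{itemize}

In \cite{Ra13}, (A) is reduced, by localization and extension, to the theorem of Borwein and Wang \cite{BoWa05} on cone monotone functions. Later treatments of such functions, by Duda \cite{Du08} and by Zaj\'\i\v cek \cite{Za13,Za14}, the latter through Mal\'y's method \cite{Ma99}, rest on the differentiability theory of Lipschitz or pointwise Lipschitz functions. The reflexive statements need a second substantial input, Matou\v skov\'a's theorem \cite{Ma01} that nowhere dense closed convex subsets of a separable reflexive space are Haar null; Ravasini \cite{Rav} has since given an easier proof of it. Further results on quasiconvex functions, in terms of $\Gamma$-null sets, are in \cite{TiZa15,Za14}.

None of these theorems is used here, nor is any form of Rademacher's theorem, even in $\R^N$. We need Lebesgue's theorem on monotone functions, the theorems of Baire, Fubini and Hahn--Banach, the Borel--Cantelli lemma, and the basic properties of null sets recalled in Section \ref{prelim}. The little that is required about level sets is proved in Section \ref{levels}.

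Section \ref{above} proves (A). As in the usual proofs of Rademacher's theorem (see \cite{BeLi00,NeZa88}), we first differentiate along countably many directions. The hard step in those proofs is to show that the result is linear in the direction at almost every point. For a quasiconvex function this step is pure algebra and works at \emph{every} point where the derivatives exist: a two-sided directional derivative is homogeneous and quasiconvex, and therefore additive. The first half of (B) follows in a few lines in Section \ref{nowhere}.

In Section \ref{dense}, the second half of (B) and all of (C) are replaced by one stronger statement, Theorem \ref{thC}. It comes from the observation that $f$ has Fr\'echet derivative $0$ at an interior point of $F'_m$ unless the sets $F_\alpha$ approach that point quickly as $\alpha\uparrow m$. In particular, every densely continuous quasiconvex function is continuous and G\^ateaux differentiable on a dense set. This was left open in \cite{Ra13}, and we have not found it elsewhere.

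\section{Preliminaries}\label{prelim}

We write $B(x,r)$ for an open ball, $B_X$ for the closed unit ball of $X$ and $S_{X^*}$ for the unit sphere of $X^*$.

\subsection{Aronszajn and Haar null sets}

A Borel set $E\subset X$ is \emph{null in the direction} $\xi\neq0$ if $\{t\in\R:x+t\xi\in E\}$ is Lebesgue null for every $x\in X$. It is \emph{Aronszajn null} if, for every sequence $(\xi_n)$ of nonzero vectors with dense span, it is a countable union of Borel sets, each null in one of the directions $\xi_n$. It is \emph{Haar null} if some Borel probability measure vanishes on all its translates. Both classes are stable under countable unions and passage to Borel subsets, neither contains a nonempty open set, and Aronszajn null sets are Haar null \cite[Chapter 6]{BeLi00}.

The following consequence of Fubini's theorem goes back to \cite{Ar76}.

\begin{lemma}\label{fubini}
Let $\xi_1,\dots,\xi_n\neq0$. If the Borel set $E$ is null in some direction $d\in\operatorname{span}\{\xi_1,\dots,\xi_n\}$, then $E=E_1\cup\dots\cup E_n$ with $E_i$ Borel and null in the direction $\xi_i$.
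\end{lemma}

\begin{proof}
Call a Borel set $A$ \emph{$j$-null} if $\{t\in\R^j:x+\sum_{i\le j}t_i\xi_i\in A\}$ is Lebesgue null for every $x$. By Fubini's theorem, $E$ is $n$-null. Let $E_n$ consist of the $x\in E$ for which $\{t:x+t\xi_n\in E\}$ is null. This set is null in the direction $\xi_n$. By Fubini's theorem again, it is Borel and, if $n>1$, the set $E\setminus E_n$ is $(n-1)$-null. Repeat with $E\setminus E_n$, and note that a $1$-null set is null in the direction $\xi_1$.
\end{proof}

\subsection{Hadamard differentiability}\label{hadamard}

The function $f$ is \emph{Hadamard differentiable} at $x$ if there is $\ell\in X^*$ such that
\[
\frac{f(x+t_nh_n)-f(x)}{t_n}\to\ell(h)\quad\text{whenever }h_n\to h\text{ and }0\ne t_n\to0 .
\]
This property follows from Fr\'echet differentiability, and it implies continuity and G\^ateaux differentiability at $x$. It is enough to test positive rational $t_n$: treat the two signs separately and replace $(t_n,h_n)$ by $(s_n,t_nh_n/s_n)$, where $0<s_n\in\Q$ and $|t_n|/s_n\to1$.

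\subsection{Homogeneous quasiconvex functions}

The quasiconvexity and homogeneity of directional derivatives were already exploited by Crouzeix; see \cite{Cr81,Cr05}. We use them in the following form.

\begin{lemma}\label{additive}
Let $D$ be a vector space over $\Q$ and let $g:D\to\R$ satisfy
\[
g(qa)=qg(a),\qquad g(\lambda a+(1-\lambda)b)\le\max\{g(a),g(b)\}
\]
for all $a,b\in D$, $q\in\Q$ and $\lambda\in\Q\cap[0,1]$. Then $g$ is additive.
\end{lemma}

\begin{proof}
If $r,s$ are nonzero rationals of the same sign $\sigma=\pm1$, then
\begin{equation}\label{samesign}
g(a)<r\ \text{ and }\ g(b)<s\quad\Longrightarrow\quad g(a+b)<r+s,
\end{equation}
because $(a+b)/|r+s|$ is a convex combination of $a/|r|$ and $b/|s|$, where $g<\sigma$.

Let $a+b+c=0$. If $g(a)+g(b)+g(c)<0$, choose nonzero rationals $r>g(a)$, $s>g(b)$, $t>g(c)$ with $r+s+t=0$. Two of them, say $r$ and $s$, have the same sign. Then \eqref{samesign} gives $-g(c)<-t$, a contradiction. So $g(a)+g(b)+g(c)\ge0$, and the same inequality for $-a,-b,-c$ shows that the sum is $0$.
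\end{proof}

\section{The lower level sets}\label{levels}

The next lemma is due to Rabier \cite{Ra12,Ra13}. We include a direct proof.

\begin{lemma}\label{dichotomy}
{\rm(i)} Each $F'_\alpha$ is nowhere dense or has nonempty interior.

{\rm(ii)} $F_\alpha$ has nonempty interior if $\alpha>m$, and is nowhere dense if $\alpha<m$.
\end{lemma}

\begin{proof}
(i) Let $U$ be the interior of $\overline{F'_\alpha}$ and let $G$ be the dense $G_\delta$ set of points of continuity of $f$. Then $G\cap U\subset F'_\alpha$. If $x\in U$, the set $(G-x)\cap(x-G)$ is dense by Baire's theorem, so $x\pm h\in G\cap U$ for some $h$. By convexity, $x\in F'_\alpha$. Thus $U\subset F'_\alpha$.

(ii) Take $\beta$ strictly between $m$ and $\alpha$. If $\alpha>m$, then $F'_\beta\subset F_\alpha$ is of second category, so it has nonempty interior by (i). If $\alpha<m$, then $F'_\beta\supset F_\alpha$ is of first category, so it is nowhere dense by (i).
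\end{proof}

Since $f$ need not be Borel, we shall also work with its upper semicontinuous hull
\[
u(x):=\inf\{\alpha\in\R:x\in\Int F_\alpha\}\ \ge f(x).
\]
(A semicontinuous hull serves the same purpose in \cite{Za13}.) The sets $\{u<\alpha\}=\bigcup_{\beta<\alpha}\Int F_\beta$ are open and convex, so $u$ is Borel and quasiconvex. Moreover,
\begin{equation}\label{segment}
u((1-s)y+sb)\le\max\{f(y),\alpha\}\qquad(y\in X,\ b\in\Int F_\alpha,\ 0<s\le1).
\end{equation}
Indeed, if $\beta$ exceeds the right-hand side, then $y\in F_\beta$ and $b\in\Int F_\beta$, whence $(1-s)y+sb\in\Int F_\beta$. Taking $\alpha>m$, $s=\frac12$ and $y=2x-b$ shows that $u(x)$ is finite for every $x$.

\section{Hadamard differentiability above level $m$}\label{above}

We begin with a criterion that involves only one point. Its proof uses the monotonicity of $f$ along directions that point into a lower level set, an idea found in \cite{BoWa05,Cr05,Ra13}.

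\begin{lemma}\label{criterion}
Let $D$ be a dense $\Q$-linear subspace of $X$ and let $u(x)>m$. Suppose that
\begin{equation}\label{limit}
g(d):=\lim_{t\to0,\ t\in\Q\setminus\{0\}}\frac{u(x+td)-u(x)}{t}
\end{equation}
exists in $\R$ for every $d\in D$. Then $f$ and $u$ are Hadamard differentiable at $x$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $u(0)=0$, so that $m<0$. The limit \eqref{limit} is two-sided, and for $t>0$ the quotient is quasiconvex in $d$. Hence Lemma \ref{additive} applies and $g$ is $\Q$-linear.

Fix $\alpha\in(m,0)$. By Lemma \ref{dichotomy}, $F_\alpha$ contains a ball $B(k,r)$ with $k\in D$. If $0<t_n\to0$, $v_n\to v$, $w_n\to w$ and $\|w-v-\varepsilon k\|<\varepsilon r$, then
\begin{equation}\label{compare}
u(t_nw_n)\le\max\{f(t_nv_n),\alpha\}\quad\text{for large }n.
\end{equation}
This is \eqref{segment} with $s=\varepsilon t_n$, $y=t_nv_n$ and $b=\varepsilon^{-1}(w_n-(1-\varepsilon t_n)v_n)$, since these points $b$ tend to $(w-v)/\varepsilon\in B(k,r)$.

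Now let $h_n\to h$, let $t_n\to0$ be positive rationals, let $d\in D$ and let $\varepsilon>\|h-d\|/r$ be rational. Apply \eqref{compare} with $(v_n,w_n)=(h_n,d+\varepsilon k)$ and with $(v_n,w_n)=(d-\varepsilon k,h_n)$. Since $f\le u$ and $u(t_n(d\pm\varepsilon k))\to0>\alpha$, we get, for large $n$,
\[
u(t_n(d+\varepsilon k))\le f(t_nh_n)\le u(t_nh_n)\le u(t_n(d-\varepsilon k)).
\]
After division by $t_n$, the outer terms tend to $g(d)\pm\varepsilon g(k)$. Letting $\varepsilon\downarrow\|h-d\|/r$, we find that every cluster point $L\in[-\infty,\infty]$ of $f(t_nh_n)/t_n$ or of $u(t_nh_n)/t_n$ satisfies
\begin{equation}\label{cluster}
|L-g(d)|\le r^{-1}|g(k)|\,\|h-d\|\qquad(d\in D).
\end{equation}
The choice $h_n=0$ shows that $f(0)=0$ and that $|g(d)|\le r^{-1}|g(k)|\,\|d\|$. Therefore $g$ extends to some $\ell\in X^*$. For general $(h_n)$, letting $d\to h$ in \eqref{cluster} gives $L=\ell(h)$. By Subsection \ref{hadamard}, this proves the lemma.
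\end{proof}

\begin{theorem}\label{thA}
There is an Aronszajn null set $N$ such that $f$ is Hadamard differentiable at every point of $X\setminus(F'_m\cup N)$.
\end{theorem}

\begin{proof}
For $d\ne0$, let $E_d$ be the set of points $x$ at which \eqref{limit} does not exist in $\R$. It is Borel, because $u$ is Borel and $t$ runs over a countable set. A quasiconvex function of one variable, such as $t\mapsto u(x+td)$, is nonincreasing on $(-\infty,c)$ and nondecreasing on $(c,\infty)$ for some $c\in[-\infty,\infty]$. By Lebesgue's theorem, $E_d$ is therefore null in the direction $d$.

Let $N$ be the set of points of $\{u>m\}$ at which $u$ is not Hadamard differentiable. Let $(\xi_n)$ be any sequence of nonzero vectors with dense span, and let $D$ be its rational span, which is countable and dense. By Lemma \ref{criterion},
\[
N=\{u>m\}\cap\bigcup_{d\in D\setminus\{0\}}E_d .
\]
So $N$ is Borel and, by Lemma \ref{fubini}, it is a countable union of Borel sets, each null in one of the directions $\xi_n$. Thus $N$ is Aronszajn null. If $x\notin F'_m\cup N$, then $u(x)\ge f(x)>m$ and $x$ lies in no $E_d$. By Lemma \ref{criterion}, $f$ is Hadamard differentiable at $x$.
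\end{proof}

The theorem contains the following known fact, which will be needed below.

\begin{corollary}\label{boundary}
The boundary of a convex set $C\subset X$ with nonempty interior is Aronszajn null.
\end{corollary}

\begin{proof}
The characteristic function of $X\setminus\Int C$ is quasiconvex, is continuous off the nowhere dense set $\partial(\Int C)=\partial C$, and has $m=0$. At each point of $\partial C$ it equals $1$ and is discontinuous. Apply Theorem \ref{thA}.
\end{proof}

\section{The case when $F_m$ is nowhere dense}\label{nowhere}

\begin{theorem}\label{thB}
Suppose that $F_m$ is nowhere dense. Put $C:=\overline{F'_m}$ if $F'_m$ is of first category, and $C:=\overline{F_m}$ otherwise. Then $X\setminus C$ is open and dense, and $f$ is Hadamard differentiable on it outside an Aronszajn null set.

Furthermore, $f$ is Hadamard differentiable on $X$ outside an Aronszajn null (Haar null) set if $F'_m$ is contained in such a set, or if $F'_m$ is of second category and $\overline{F_m}$ is such a set.
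\end{theorem}

\begin{proof}
If $F'_m$ is of first category, it is nowhere dense by Lemma \ref{dichotomy}, and Theorem \ref{thA} gives the first statement. Otherwise $\Int F'_m\ne\emptyset$, and $f$ is constant on the open set $(\Int F'_m)\setminus C$. Hence $f$ is Hadamard differentiable outside $C\cup N\cup\partial F'_m$, and $N\cup\partial F'_m$ is Aronszajn null by Corollary \ref{boundary}. The second statement follows from Theorem \ref{thA} and from the first statement, respectively.
\end{proof}

\section{Hadamard differentiability on a dense subset}\label{dense}

We now make no assumption on $F_m$. The lemma below concerns convex sets only. Part (i) is a nested ball argument, of the kind familiar for porous sets. Part (ii) contains Matou\v skov\'a's theorem \cite{Ma01}. Summing independent random vectors of decreasing size is the standard way to produce the required measure (see \cite{Ma97,Ma01}), and mixtures indexed by finitely many functionals also appear in \cite{Rav}.

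\begin{lemma}\label{convex}
Let $K_1,K_2,\dots$ be closed convex subsets of $X$ with empty interior, and let $E$ be the Borel set
\[
E:=\{x\in X:\dist(x,K_n)\le4^{-n}\text{ for infinitely many }n\}.
\]
{\rm(i)} $X\setminus E$ is dense. {\rm(ii)} If the sets $K_n$ are weakly compact, $E$ is Haar null.
\end{lemma}

\begin{proof}
Replacing an empty $K_n$ by $\{0\}$ only enlarges $E$, so we assume $K_n\ne\emptyset$. For every $x\in X$ and $\eta>0$,
\begin{equation}\label{separate}
\sup\nolimits_{K_n}\varphi<\varphi(x)+\eta\quad\text{for some }\varphi\in S_{X^*},
\end{equation}
as one sees by separating $K_n$ from a point of $B(x,\eta)\setminus K_n$.

(i) Put $r_n:=3^{-n}$, and start from any index $p$ and any point $x_p$. Given $x_n$ with $n\geq p$, take $\varphi_n$ from \eqref{separate} with $x=x_n$ and $\eta=r_n/10$. Choose a unit vector $v_n$ with $\varphi_n(v_n)>\frac9{10}$ and set $x_{n+1}:=x_n+\frac23r_nv_n$. The limit $x$ of this sequence satisfies $\|x-x_n\|\le r_n$ for all $n\ge p$. Hence
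\[
\dist(x,K_n)\ge\varphi_n(x_{n+1})-r_{n+1}-\sup\nolimits_{K_n}\varphi_n
\ge\Bigl(\frac35-\frac13-\frac1{10}\Bigr)r_n=\frac{3^{-n}}6 .
\]
So $x\notin E$, while $\|x-x_p\|\le3^{-p}$.

(ii) Fix $n$ and write $K:=K_n$, $\delta:=4^{-n}$. By \eqref{separate} and weak compactness, there are $\varphi_1,\dots,\varphi_p\in S_{X^*}$ such that, at each $y\in K$, at least one of the nonnegative affine functions $s_i(y):=\sup_K\varphi_i-\varphi_i(y)$ is less than $\delta$. Thus the convex set $(s_1,\dots,s_p)(K)\subset\R^p$ misses $(\delta,\infty)^p$. Separating these two sets gives weights $\lambda_i\ge0$ with sum $1$ such that
\begin{equation}\label{average}
\sum\nolimits_i\lambda_is_i(y)\le\delta\qquad(y\in K).
\end{equation}
Choose unit vectors $v_i$ with $\varphi_i(v_i)>1-\delta$. Let $Y_n$ be the random vector $tv_i$, where $i$ is chosen with probability $\lambda_i$ and, independently, $t$ is uniform in $[0,2^{-n}]$.

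Let $z\in X$, let $y$ be a point of $K$ nearest to $z$, and put $\rho:=\|z-y\|$. Suppose that $t\in[0,1]$ and $\dist(z+tv_i,K)\le\delta$. Then $\rho\le t+\delta$ and
\[
\varphi_i(z)+t-\delta\le\varphi_i(z+tv_i)\le\varphi_i(y)+s_i(y)+\delta .
\]
So $t$ lies in the interval $[\rho-\delta,\ \rho+s_i(y)+2\delta]$, of length $s_i(y)+3\delta$. By \eqref{average},
\begin{equation}\label{small}
\mathbb P\bigl(\dist(z+Y_n,K_n)\le4^{-n}\bigr)\le2^n\cdot4\delta=2^{2-n}\qquad(z\in X).
\end{equation}

Take the $Y_n$ independent and set $Y:=\sum_nY_n$, which converges because $\|Y_n\|\le2^{-n}$. Conditioning on $Y-Y_n$ shows that \eqref{small} remains true with $Y$ in place of $Y_n$. By the Borel--Cantelli lemma, $\mathbb P(z+Y\in E)=0$ for every $z$. Thus the law of $Y$ vanishes on all translates of $E$.
\end{proof}

\begin{theorem}\label{thC}
Every densely continuous quasiconvex function $f$ on a separable Banach space $X$ is Hadamard differentiable on a dense subset of $X$. If $X$ is reflexive, $f$ is Hadamard differentiable outside a Haar null set.
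\end{theorem}

\begin{proof}
Let $N$ be as in Theorem \ref{thA}. Suppose first that $F'_m$ is nowhere dense, which includes the case $m=-\infty$. Then $X\setminus(F'_m\cup N)$ is dense. If $X$ is reflexive, Lemma \ref{convex} (ii) with $K_n:=\overline{F'_m}\cap nB_X$ gives a Haar null set $E\supset F'_m$, and we are done.

Otherwise, $m$ is finite and $\Int F'_m\neq\emptyset$ by Lemma \ref{dichotomy}. By the same lemma, the closed convex sets
\[
K_n:=\overline{F_{m-8^{-n}}}\cap nB_X
\]
have empty interior. Define $E$ as in Lemma \ref{convex} and let $x\in(\Int F'_m)\setminus E$. For large $n$, the ball $x+4^{-n}B_X$ lies in $F'_m\cap nB_X$ and misses $K_n$, so that
\[
m-8^{-n}\le f\le m\quad\text{on }x+4^{-n}B_X .
\]
Hence $f(x)=m$ and $|f(y)-f(x)|\le8\|y-x\|^{3/2}$ for $y$ near $x$. In particular, $f$ is Fr\'echet differentiable at $x$.

A nonempty open set either meets $\Int F'_m$ or, by convexity, is disjoint from $F'_m$. It therefore contains a point of Hadamard differentiability, by Lemma \ref{convex} (i) in the first case and by Theorem \ref{thA} in the second. Finally, $f$ is Hadamard differentiable outside $N\cup\partial F'_m\cup E$. If $X$ is reflexive, the $K_n$ are weakly compact, so this set is Haar null by Corollary \ref{boundary} and Lemma \ref{convex} (ii).
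\end{proof}

Since Hadamard differentiability implies both continuity and G\^ateaux differentiability, Theorems \ref{thA}, \ref{thB} and \ref{thC} contain (A), (B) and (C).

\begin{remark}
Reflexivity was used only to make the sets $K_n$ weakly compact. It cannot simply be dropped: as noted in \cite{Ra13}, the characteristic function of the complement of a nowhere dense closed convex set that is not Haar null \cite{Ma97} is a counterexample. On the other hand, in the example of \cite[Section 7]{Ra13} the sets $F_\alpha$ with $\alpha<m$ are finite dimensional, so the $K_n$ are compact. That function is therefore Hadamard differentiable outside a Haar null set in every separable Banach space, which settles the question at the end of that section.
\end{remark}

\begin{remark}
A remark in \cite{Ra13} points out that the exceptional set in (A) can be taken in the smaller class $\widetilde{\mathcal C}$ if Duda's theorem \cite{Du08} is substituted for that of Borwein and Wang. We have not reproved Duda's refinement.
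\end{remark}

\end{document}
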